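# Shorter Codes in $\mathfrak{su}(2)$-metric Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct exact quantum codes in the $\mathfrak{su}(2)$-metric spaces of irreducible representations, or equivalently permutation-invariant codes on $N$ qubits. For dimension $K$ and distance $d$, Bumgardner's construction and its successors need $N\sim(K-1)d^2$. We prove that for all large $d$ one logical qubit can be encoded with $N\le 0.765\,d^2$. This is within two percent of the conjectured optimum $\frac34d^2$. For each fixed $K\ge3$ and all large $d$ we obtain $N\le(\frac K2+\frac1{3K^2})d^2$. The proof solves a periodic model problem by sampling band-limited functions, then corrects the model solution to an exact code.

# Chapter 1. Introduction

## 1.1. Introduction

Suppose a message is sent as an integer between $0$ and $N$, and noise can move that integer by less than $d/2$. The sender does best to use the multiples of $d$, so $K$ messages require $N=(K-1)d$. In the quantum version of this problem, the integers label the weight vectors of an irreducible representation of $\mathfrak{su}(2)$, and the errors to be detected are polynomials of degree less than $d$ in the Lie algebra. Spacing the weights $d$ apart disposes of every error that changes the weight. The errors that preserve the weight remain, and they impose moment conditions on the code.

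Bumgardner [Bum12] solved these conditions with an explicit Tverberg partition on the moment curve. He worked in the quantum metric spaces of [KW12] and refined a method of Knill, Laflamme and Viola [KLV00]. His codes have $N\sim(K-1)d^2$. Ouyang [Ouy14, Ouy17] reached the same length for permutation-invariant codes, and [AAB26] extends the Tverberg method to $SU(q)$. For $K=2$ and $d=2t+1$, Aydin, Alekseyev and Barg [AAB24] lowered the length to $4t^2+2t+1$, which leaves the leading term unchanged. These are the best general upper bounds recorded in the recent papers [Bar26, ZC26].

Quadratic length is now known to be necessary [ZC26, Bar26, vMV+26]. Zhang and Chen prove $N>d(d+1)/2$ for $K=2$, and Barg proves $N\ge(1-o(1))Kd^2/4$. The leading constant is open. For $K=2$, Bond et al. [BMO+26] conjecture from numerical evidence that the least length is $3t^2+3t+1\sim\frac34d^2$. Manes, Subramanian and Jiang [MSJ26] construct codes of length $\lceil(3d^2+1)/4\rceil$ for $d\le10$, and conjecture that they exist for every $d$.

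We improve the leading constant for every $K$. The table lists the coefficient of $d^2$ as $d\to\infty$.

| | Lower bound | Earlier constructions | Theorem 2.1.1 |
|---|---|---|---|
| $K=2$ | $1/2$ | $1$ | $<0.765$ |
| $K\ge3$ | $K/4$ | $K-1$ | $<K/2+1/(3K^2)$ |

In particular, $3.06\,t^2$ qubits suffice to correct $t$ errors on one logical qubit when $t$ is large.

The saving comes from viewing the weights as latitudes on a sphere. At polar angle $\theta$, an error of degree $d$ has exponentially little effect on weights more than about $d\sin\theta$ apart. The occupied weights can therefore be placed closer than $d$, at the price of small violations of the detection conditions. The main work is to show that the unoccupied weights give enough freedom to remove these violations exactly.

In Chapter 2 we state the main theorem and solve a periodic model problem. Its solutions, called combs, are irregular relatives of the states of Gottesman, Kitaev and Preskill [GKP01]. Approximate transfers of oscillator codes to spins appear in [OTF+26]. In Chapter 3 we turn combs into exact codes, using Beurling's method of weak limits from sampling theory [Beu89] and the iteration of Graves [Gra50].

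## 1.2. Review of $\mathfrak{su}(2)$-metric Spaces

Let $V_N$ be the irreducible representation of dimension $N+1$. It has an orthonormal basis $|0\rangle,\dots,|N\rangle$ with
$$J_z|m\rangle=(m-\tfrac N2)|m\rangle,\qquad J_+|m\rangle=\sqrt{(m+1)(N-m)}\,|m+1\rangle,\qquad J_-=J_+^*.$$
Let $\mathcal E_t$ be the span of the products of at most $t$ of these operators.

**Definition 1.2.1.** A subspace of $V_N$ is a *code of distance $d$* if every element of $\mathcal E_{d-1}$ compresses to a scalar on it.

Under $V_N=\mathrm{Sym}^N\mathbb C^2$, these are the permutation-invariant codes of length $N$ and distance at least $d$ [KT26, Theorem B1].

The product $J_+^bJ_-^b$ is a polynomial of degree $2b$ in $J_z$. By the Poincaré–Birkhoff–Witt theorem, $\mathcal E_{d-1}$ is therefore spanned by the operators
$$J_+^q\,p(J_z),\qquad q+\deg p\le d-1,\tag{1.1}$$
and their adjoints.

We write $\mathfrak{sl}_K$ for the traceless $K\times K$ matrices and $\mathbb T$ for the unit circle. The standard basis vectors $e_i$ of $\mathbb C^K$ are indexed modulo $K$. Finally, $y(s)=\sqrt{1-s^2}$.

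# Chapter 2. Combs

## 2.1. Main Theorem and Outline for the Construction

Define
$$\kappa_2=\frac2\pi\Big(\frac12+\int_{1/2}^1\max\{1,\ y(u)+y(2-2u)\}\,du\Big),$$
$$\kappa_K=\frac K\pi\Big(\frac2K+\int_{1/K}^1\max\{1,\ y(u)+y(1+\tfrac1K-u)\}\,du\Big)\qquad(K\ge3).$$

**Theorem 2.1.1.** *Let $K\ge2$ and $\kappa>\kappa_K$. For all sufficiently large $d$, the space $V_N$ with $N=\lfloor\kappa d^2\rfloor$ contains a code of dimension $K$ and distance $d$. Moreover $\kappa_2<0.765$, and $\kappa_K<\frac K2+\frac1{3K^2}$ for $K\ge3$.*

The model problem has two parameters, $0<\varepsilon<1/10$ and $\Omega>0$.

**Definition 2.1.1.** A *comb* consists of real numbers $x_k$, its *teeth*, and non-zero vectors $v_k\in\mathbb C^K$, for $k\in\mathbb Z$, such that
$$x_{k+n}=x_k+P,\qquad v_{k+n}=v_k,\qquad a_k:=x_{k+1}-x_k\ge1$$
for some $n$ and $P$. The interval $[x_k,x_{k+1}]$ is *gap $k$*. The comb is *rational* if all $x_k$ lie in $\frac1h\mathbb Z$ for some positive integer $h$. It is *balanced* if
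$$\sum_{k=1}^n v_kv_k^*\,e^{-i\omega x_k}\ \text{ is scalar for all }\omega\in\tfrac{2\pi}P\mathbb Z\text{ with }|\omega|\le\Omega.\tag{2.1}$$

For $0\le s\le1-\varepsilon$, let $\mathcal B_s$ be the space of entire functions $F:\mathbb C\to\mathfrak{sl}_K$ with $\|F(z)\|=O(e^{\Omega y(s)|\mathrm{Im}\,z|})$. For $s>1-\varepsilon$, put $\mathcal B_s=\{0\}$. These functions model the errors that shift the weight by $s$ units.

**Definition 2.1.2.** Fix a rational comb. An $n$-periodic sequence of *phases* $\lambda_k\in\mathbb T$ is *rigid* if, for every real $\sigma$, the following system has only the zero solution. The unknowns are $U_s\in\mathcal B_s$ for $0\le s\in\sigma+\frac1h\mathbb Z$, and $Z_r\in\mathcal B_r$ for $0\le r\in-\sigma+\frac1h\mathbb Z$. The equations are
$$\begin{aligned}U_s(x_k+\tfrac s2)\,v_k+\lambda_k\,Z_r(x_{k+1}-\tfrac r2)\,v_{k+1}&=0,\\ v_{k+1}^*\,U_s(x_{k+1}-\tfrac s2)+\lambda_k\,v_k^*\,Z_r(x_k+\tfrac r2)&=0,\end{aligned}\tag{2.2}$$
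for all $k\in\mathbb Z$ and all such $s,r$ with $s+r=a_k$.

Balance will give an approximate code, and rigidity will let us correct it. The existence statement of Theorem 2.1.1 follows from the next two theorems by taking $\varepsilon$ small.

**Theorem 2.1.2.** *For every $K\ge2$ and $\varepsilon$, there is a rational balanced comb with rigid phases for some $\Omega$ with $2/\Omega\le\kappa_K+O_K(\varepsilon)$.*

**Theorem 2.1.3.** *Suppose a rational balanced comb with rigid phases exists, and let*
$$\kappa>\frac2\Omega\Big(\frac{(1+6\varepsilon)(1+\varepsilon)}{1-\varepsilon}\Big)^2.$$
*Then for all large $d$, the space $V_{\lfloor\kappa d^2\rfloor}$ contains a code of dimension $K$ and distance $d$.*

We dispose of the numerical bounds first.

*Proof of the bounds on $\kappa_K$.* For $K=2$, replace the maximum by its second argument. The bracket becomes
$$\tfrac{3\pi}8+\tfrac12-\tfrac{\sqrt3}8-\tfrac\pi{12}<1.1998.$$
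The second argument is concave, equals $1$ at $u=1$, and exceeds $1$ at $u=0.505$. On $[0.5,0.505]$ it exceeds $0.86$. So the maximum adds less than $0.0007$, and $\kappa_2<2(1.2005)/\pi<0.765$.

For $K\ge3$, put $\delta=1/K$. The same replacement gives $\frac\pi2+2\int_0^\delta(1-y)\le\frac\pi2+\frac23\delta^3$. The second argument is concave, symmetric on $[\delta,1]$, and at least $1-\delta^2$. At $u=1-2\delta^4$ it is at least $\sqrt2\,\delta^2+1-(\delta+2\delta^4)^2>1$. So the maximum adds at most $4\delta^6\le\frac4{27}\delta^3$, and $\kappa_K\le\frac K2+\frac{22}{27\pi}K^{-2}$. ∎

## 2.2. Sampling and Rigidity

Each equation in (2.2) couples two unknown functions. We will show that for generic phases it is enough to divide each gap in two, giving one part to the $U_s$ and the other to the $Z_r$.

**Definition 2.2.1.** Let $\mathcal U\subset\mathfrak{sl}_K$ be a subspace closed under adjoints, and let $0\le s\le1-\varepsilon$. A set $\Gamma$ of gaps, taken modulo $n$, *samples $\mathcal U$ at $s$* if the following holds for every real $\xi$. The only sum
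$$F(x)=\sum_{\omega\in\xi+\frac{2\pi}P\mathbb Z,\ |\omega|\le\Omega y(s)}F_\omega e^{i\omega x},\qquad F_\omega\in\mathcal U,\tag{2.3}$$
that satisfies
$$F(x_k+\tfrac s2)\,v_k=0,\qquad v_{k+1}^*\,F(x_{k+1}-\tfrac s2)=0\qquad(k\in\Gamma)\tag{2.4}$$
is $F=0$.

A periodic sequence $\ell_k\ge0$ is *sufficient for $\mathcal U$* if, for every $s\in[0,1-\varepsilon]$, the set $\{k:\ell_k>s\}$ samples $\mathcal U$ at $s$ even after any two gaps are removed.

The sum (2.3) has at most $P\Omega y(s)/\pi+1$ terms. By Vandermonde's determinant, an entry of $F$ vanishes identically if it has at least that many distinct zeros modulo $P$. Note also that $y(s)\ge\sqrt\varepsilon$ in this range of $s$.

**Lemma 2.2.1.** *Let $S\subset\mathbb R^2$ be bounded and semialgebraic. Let $A(p,\lambda)$ be a matrix of Laurent polynomials in $\lambda_1,\dots,\lambda_\nu$ whose coefficients are real-analytic in $p\in\mathbb R^2$. Suppose that for each $p\in S$ and each pair $i,j$, some minor using all the columns is a non-zero Laurent polynomial free of $\lambda_i$ and $\lambda_j$. Then for almost every $\lambda\in\mathbb T^\nu$, the matrix $A(p,\lambda)$ is injective for all $p\in S$.*

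*Proof.* Fix $p$, and let $X_p\subset(\mathbb C^*)^\nu$ be the variety on which $A$ is not injective. On a component of dimension at least $\nu-2$, some $\nu-2$ of the coordinates would be algebraically independent. The hypothesis excludes this, so $\dim_{\mathbb C}X_p\le\nu-3$. Since $\mathbb T^\nu$ is totally real, $X_p\cap\mathbb T^\nu$ has real dimension at most $\nu-3$.

The set of bad pairs $(p,\lambda)\in S\times\mathbb T^\nu$ is globally subanalytic. The dimension of such a set is at most that of the base plus that of the largest fibre, and projection does not raise dimension [vdDM96]. So the bad $\lambda$ form a subanalytic set of dimension at most $\nu-1$, which has measure zero. ∎

**Lemma 2.2.2.** *Fix a rational comb and periodic sequences $\ell_k,\ell_k'\ge0$ with $\ell_k+\ell_k'\le a_k$. Almost every choice of phases is rigid in each of the following cases.*

1. *Both $\ell$ and $\ell'$ are sufficient for $\mathfrak{sl}_K$.*
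2. *$K=2$, each $v_k$ is a multiple of $e_k$, $\ell$ is sufficient for the off-diagonal matrices, and $\ell'$ is sufficient for the traceless diagonal matrices.*

*Proof.* We prove the following statement. If $\ell$ is sufficient for $\mathcal U$ and $\ell'$ for $\mathcal Z$, then for almost all phases and all $\sigma$, the system (2.2) has no non-zero solution with $U_s$ valued in $\mathcal U$ and $Z_r$ valued in $\mathcal Z$.

This gives case 1. In case 2 the system splits into two. One involves the off-diagonal parts of the $U_s$ and the diagonal parts of the $Z_r$, and the other involves the remaining parts. Apply the statement to each, exchanging $\ell$ and $\ell'$ for the second.

For $(\sigma,\xi)\in[0,1/h]\times[0,2\pi/P]$, substitute sums of the form (2.3) for the $U_s$ and $Z_r$ in (2.2). One period of the equations gives a finite matrix $A(\sigma,\xi,\lambda)$ acting on their coefficients. The parameter rectangle splits into finitely many semialgebraic sets on which the index sets of the rows and columns are constant. Only the rows of gap $k$ involve $\lambda_k$.

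Delete the rows of any two gaps. Put $\lambda_k=\tau^{\ell_k}$ with $\tau>0$, and multiply the columns of $U_s$ by $\tau^s$. Then treat the remaining rows as follows.

- Divide each row with $s<\ell_k$ by $\tau^s$.
- Divide each row with $r<\ell_k'$ by $\tau^{\ell_k}$. In such a row $s>\ell_k$.
- Discard all other rows.

As $\tau\to0$, rows of the first kind become the conditions (2.4) for $U_s$. Rows of the second kind become the adjoints of the conditions (2.4) for $Z_r^*$, with $r$ in place of $s$. By sufficiency the limit matrix is injective. Hence $A$, with the two gaps deleted, is injective for small $\tau$. Lemma 2.2.1 now shows that for almost every $\lambda\in\mathbb T^n$, all the matrices $A(\sigma,\xi,\lambda)$ are injective.

Fix such a $\lambda$ and a solution of (2.2). By the Paley–Wiener–Schwartz theorem, a function in $\mathcal B_s$ has Fourier transform supported in $[-\Omega y(s),\Omega y(s)]$. Apply Poisson summation to the translates by $P\mathbb Z$ of each equation. This gives linear relations among the distributions $\widehat U_s(\xi+2\pi j/P)$ and $\widehat Z_r(\xi+2\pi j/P)$, with coefficients smooth in $\xi$.

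The supports are closed. So near a given $\xi_0$, the only distributions that can be non-zero are those indexing the columns of $A(\sigma,\xi_0,\lambda)$. Their coefficient matrix is injective at $\xi_0$, so it has a smooth left inverse nearby. All the distributions therefore vanish near $\xi_0$. As $\xi_0$ is arbitrary, the solution is zero. ∎

## 2.3. The $K=2$ Case

*Proof of Theorem 2.1.2 for $K=2$.* Let $h$ be large. We use two kinds of gap.

- A *short* gap $S$ has $a=\ell=1$ and $\ell'=0$.
- For $1\le j\le h$, put $u_j=\frac12+\frac j{2h}$. The *long* gap $L_j$ has $\ell=y(u_j)$ and $\ell'=y(2-2u_j)$. Its length is $\max\{1,\ell+\ell'\}$ rounded up to a multiple of $1/h$.

Start at $x_0=0$, and let one period consist of two copies of the word
$$L_1\,S\,L_2\,S\cdots L_h\,S\,S.$$
Then $n=4h+2$, and no two long gaps are adjacent. The word has odd length, so the gaps of each parity consist of $h+1$ short gaps and one copy of every $L_j$.

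Set $\Omega=(1-\varepsilon)\pi n/P$. As $h\to\infty$, Riemann sums give $P/n\to\pi\kappa_2/2$, and so $2/\Omega\to\kappa_2/(1-\varepsilon)$.

To balance the comb, put
$$\varphi(z)=\prod_{k=1}^n\sin\frac{\pi(z-x_k)}P,\qquad v_k=|\varphi'(x_k)|^{-1/2}e_k.$$
Since $n$ is even, $\varphi$ has period $P$. For $\omega\in\frac{2\pi}P\mathbb Z$ with $|\omega|<\pi n/P$, the function $e^{-i\omega z}/\varphi(z)$ decays at both ends of the cylinder $\mathbb C/P\mathbb Z$. Its residues therefore sum to zero. The numbers $\varphi'(x_k)$ alternate in sign, so this is (2.1).

It remains to check sufficiency. Fix $s$ and write $y=y(s)$. The sum (2.3) has at most $(1-\varepsilon)ny+1$ terms.

Among the gaps of either parity, at least
$$h+1+\#\{j:u_j<y\}\ge2hy$$
have $\ell_k>s$. Each gap of parity $i$ gives two zeros of the entry $F_{i+1,i}$ in (2.4). These zeros are all distinct, because $s<1$ and gaps of equal parity are not adjacent.

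Likewise, at least $2\,\#\{j:1-j/h<y\}\ge2hy$ gaps have $\ell_k'>s$. For a traceless diagonal $F$, each of them gives two zeros of $F_{00}=-F_{11}$. These zeros are distinct because long gaps are not adjacent.

After two gaps are removed, at least $4hy-4$ zeros remain in each case. Since $y\ge\sqrt\varepsilon$, this exceeds $(1-\varepsilon)ny+1$ for large $h$, uniformly in $s$. Lemma 2.2.2 supplies rigid phases. ∎

## 2.4. The $K\ge3$ Case

For more than two code vectors, arbitrary teeth cannot be balanced so easily. We take the main teeth from a quadrature rule and add a few weak ones.

*Proof of Theorem 2.1.2 for $K\ge3$.* Put $\delta=1/K$ and
$$A(u)=2\quad(0\le u\le\delta),\qquad A(u)=\max\{1,\ y(u)+y(1+\delta-u)\}\quad(\delta<u\le1).$$
Thus $\int_0^1A=\pi\kappa_K/K$. Choose a continuous $1$-periodic function $\tilde A\ge A+6\varepsilon$ with $\int_0^1\tilde A\le\int_0^1A+7\varepsilon$. For a large even integer $n_0$, set
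$$n_1=Kn_0,\qquad P=\Big\lceil n_1\int_0^1\tilde A\Big\rceil,\qquad\Omega=(1-\varepsilon)\frac{2\pi n_0}P.$$
Then $2/\Omega\le\kappa_K+O_K(\varepsilon)$, and (2.3) has at most $2(1-\varepsilon)n_0y(s)+1$ terms.

**Step 1: the main teeth.** Let $X(u)=\int_0^u\tilde A\big/\int_0^1\tilde A$ and $0<\varrho<1$. Let $\varphi$ be the monic polynomial with zeros $\varrho e^{2\pi iX(j/n_0)}$ for $1\le j\le n_0$. Put $\varphi^*(w)=w^{n_0}\overline{\varphi(1/\bar w)}$, and form the Blaschke product $B=\varphi/\varphi^*$.

The *main teeth* are the real solutions $x$ of $B(e^{2\pi ix/P})^K=1$, numbered in order starting from the origin. There are $n_1$ of them in each period. We give the $k$th one the *colour* $k\bmod K$, so that each colour class is a level set of $B$.

The derivative of $\arg B(e^{2\pi ix/P})$ is $2\pi/P$ times the sum of the Poisson kernels of the zeros. Divide this sum by $n_0$, then let $n_0\to\infty$ and $\varrho\to1$ in that order. It converges uniformly to $1/X'(u)$, where $X(u)=x/P$. So we may fix $\varrho$ such that, for all large $n_0$, the $k$th spacing between main teeth is within $\varepsilon$ of $\tilde A(k/n_1)$. That spacing is then at least $A(k/n_1)+5\varepsilon$.

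Attach to the $k$th main tooth the vector $|B'|^{-1/2}|\varphi|^{-1}e_k$, evaluated at $w=e^{2\pi ix/P}$. These vectors satisfy (2.1), by Szegő quadrature [JNT89]. To see this directly, take distinct $\alpha,\alpha'\in\mathbb T$ and $|j|<n_0$. The function
$$\frac{w^{j+n_0-1}}{(\varphi-\alpha\varphi^*)(\varphi-\alpha'\varphi^*)}$$
is $O(w^{-2})$ at infinity. Its residues are $\pm w^j/\big((\alpha-\alpha')|B'||\varphi|^2\big)$, with the plus sign where $B=\alpha$ and the minus sign where $B=\alpha'$. Hence $\sum_{B=\alpha}w^j/(|B'||\varphi|^2)$ does not depend on $\alpha$.

**Step 2: auxiliary teeth and sampling.** For $1\le k\le n_0$, bisect the $k$th spacing by an *auxiliary tooth* with a vector $u_k\in\mathbb T^K$. Assign the pairs $(\ell,\ell')$ as follows.

- Both halves of spacing $k$ get $(1,\varepsilon)$ if $k\le n_0/2$.
- Both halves get $(\varepsilon,1)$ if $n_0/2<k\le n_0$.
- The undivided spacing $k>n_0$ gets $\big(y(k/n_1)+\varepsilon,\ y(1+\delta-k/n_1)+\varepsilon\big)$.

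Every gap is then strictly longer than both $1$ and $\ell+\ell'$. We claim that for almost all $(u_k)$, both $\ell$ and $\ell'$ are sufficient for $\mathfrak{sl}_K$. In what follows, $O(1)$ accounts for rounding and for removed gaps and teeth.

Suppose first that $s<\varepsilon$, so that every gap takes part. At a main tooth $x$ of colour $i$, the conditions (2.4) kill column $i$ of $F(x+s/2)$ and row $i$ of $F(x-s/2)$. Each off-diagonal entry thus has $2n_0-O(1)$ distinct zeros, and $F$ is diagonal. At an auxiliary tooth we then get $F(x+s/2)=0$. Together with the main teeth of its own colour, each diagonal entry has $2n_0-O(1)$ distinct zeros. Hence $F=0$.

For $s\ge\varepsilon$, we apply Lemma 2.2.1 with $p=(s,\xi)$. The torus variables are the coordinates of the $u_k$, and $u_k^*$ is read as the row of their reciprocals. As before, the parameter set splits into finitely many semialgebraic pieces, and there are finitely many choices of two removed gaps.

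Given two variables, delete the conditions at the auxiliary teeth containing them. In every other $u_k$, set coordinate $k$ to $1/\tau$, coordinate $k+1$ to $\tau$, and the rest to $1$. As $\tau\to0$, we have $\tau u_k\to e_k$ and $\tau u_k^*\to e_{k+1}^*$. In the limit, every condition kills one column or one row of $F$ at one point.

The gaps with $\ell>s$ include both halves of $n_0/2$ consecutive spacings, and $n_1\max\{y(s)-\delta,0\}-O(1)$ consecutive undivided spacings. The same is true for $\ell'$. Each column and each row is therefore killed at least $n_0y(s)-O(1)$ times. So each entry has at least $2n_0y(s)-O(1)$ zeros, which are distinct because $0<s<1$. For large $n_0$ the limit matrix is injective, and Lemma 2.2.1 proves the claim. Fix such vectors $u_k$.

Sufficiency is unaffected by rescaling the vectors. It also survives small changes in the teeth and vectors, with $P,\ell,\ell'$ fixed. Indeed, $(s,\xi)$ ranges over a compact set, and near any of its points no condition is lost and no new frequency enters.

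**Step 3: restoring balance.** Number all the teeth consecutively, and write $w_k$ for the vectors chosen so far. For a real parameter $\eta$, move the teeth to $x_k+\eta^2x_k'$ and put
$$v_k=w_k+\eta^2z_k\ \text{ at main teeth},\qquad v_k=\eta(w_k+z_k)\ \text{ at auxiliary teeth}.$$
Let $\Psi(\eta,x',z)$ be $\eta^{-2}$ times the tuple of traceless parts of the sums in (2.1). It takes values in the real vector space of traceless tuples with $\Psi_{-\omega}=\Psi_\omega^*$. Since the main teeth alone are balanced, $\Psi$ extends smoothly to $\eta=0$.

Take $\eta=0$, $x'=0$, and $z_k=0$ at the auxiliary teeth. Then $\Psi_\omega$ is the traceless part of
$$\sum_{\text{main}}(w_kz_k^*+z_kw_k^*)e^{-i\omega x_k}+\sum_{\text{auxiliary}}w_kw_k^*e^{-i\omega x_k}.$$
The diagonal of the second sum is scalar. Choose $z_k\perp w_k$, so that the first sum has zero diagonal. Its $(j,i)$ entry then has a free complex coefficient at each of the $2n_0$ teeth of colour $i$ or $j$. Different pairs $\{i,j\}$ use different variables. By Vandermonde's determinant we can cancel the off-diagonal entries for all $\omega$ at once. This gives a zero of $\Psi$.

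At this zero, the derivative in $z$ sends $\dot z$ to the traceless parts of $\sum_k(w_k\dot z_k^*+\dot z_kw_k^*)e^{-i\omega x_k}$, summed over all teeth. A functional annihilating its range is given by a Hermitian-valued sum (2.3), with $s=\xi=0$, such that $F(x_k)w_k=0$ for all $k$. Step 2 forces $F=0$, so the derivative is surjective.

The implicit function theorem now gives a zero $z(\eta,x')$ of $\Psi$ for all small $(\eta,x')$, depending continuously on them. Choose $\eta>0$ and $x'$ small, with all teeth rational. The resulting comb is balanced. Its teeth and the directions of its vectors are as close as we like to those of Step 2. Hence Lemma 2.2.2 supplies rigid phases. ∎

# Chapter 3. Code Construction in $\mathfrak{su}(2)$-metric Spaces

This chapter proves Theorem 2.1.3. Fix the comb, its phases, and $\kappa$. Put $N=\lfloor\kappa d^2\rfloor$ and $L=N+1$, with $d$ large. The positive constants $c,C$ and the implied constants may depend on the fixed data, but not on $d$.

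## 3.1. Preliminaries

We relate a weight coordinate $x$ to a polar angle $\theta$ by
$$x+\tfrac12=L\sin^2(\theta/2),\qquad\text{so that}\qquad\frac{d\theta}{dx}=\frac2{L\sin\theta}.$$

### Bands

Choose *seams* $\frac\varepsilon{10}=\theta_0<\theta_1<\dots<\theta_I=\pi-\frac\varepsilon{10}$, independent of $d$, so that $\sin\theta$ varies by a factor of at most $1+\varepsilon$ on each *band* $[\theta_j,\theta_{j+1}]$. Put $D=\lceil(1+6\varepsilon)d\rceil$.

For each band, let $H$ be the least multiple of $h$ with $(1-\varepsilon)H\ge D\max\sin\theta$. Then $H$ is of order $d$. By the hypothesis on $\kappa$, throughout the band
$$\frac{D\sin\theta}H\le1-\varepsilon,\qquad\frac{2H^2}{L\sin^2\theta}\le\Omega,\qquad\text{and hence}\qquad\frac{2DH}{L\sin\theta}\le(1-\varepsilon)\Omega.\tag{3.1}$$

Define $t_0=1$ and $t_{k+1}=\lambda_kt_k$. In each band, put $b_m=t_kv_k$ at every integer $m=Hx_k$ whose angle lies strictly inside that band. Put $b_m=0$ for all other $m\in\{0,\dots,N\}$. We again call the occupied integers teeth.

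The combs in adjacent bands do not match, and the poles are uncovered. We hide these defects with a weight. Put $\beta=\varepsilon/(I+1)$ and
$$G(x)=\big[(x+\tfrac12)(L-x-\tfrac12)\big]^{\lfloor\varepsilon d\rfloor}\prod_{j=0}^I\big(x-x(\theta_j)\big)^{\lfloor\beta d\rfloor}.$$
This real polynomial has degree at most $3\varepsilon d$ and vanishes at no tooth.

### The detection conditions

Let $\mathcal F$ be the real vector space of families $f=(f_q)_{|q|<d}$ of the form
$$f_q(\theta)=\sin^{|q|}\!\theta\ \,G(x-\tfrac q2)\,G(x+\tfrac q2)\,p_q(x).$$
Here $p_q$ is an $\mathfrak{sl}_K$-valued polynomial of degree at most $d-1-|q|$, and $p_{-q}=p_q^*$ on the real line. Thus $f_q$ is $\sin^{|q|}\theta$ times a polynomial in $\cos\theta$ of degree at most $D-|q|$. Put $f_q=0$ for $|q|\ge d$, and define
$$\|f\|=\max_q\ \max_{0\le\theta\le\pi}\|f_q(\theta)\|.$$

For $q\ge0$, let $\theta$ be the angle of the midpoint $m+q/2$. Then
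$$\langle m+q|J_+^q|m\rangle=\prod_{j=1}^q\sqrt{(m+j)(L-m-j)}=\gamma_{m+q,m}\Big(\frac{L\sin\theta}2\Big)^q,$$
which defines $\gamma_{m+q,m}=\gamma_{m,m+q}$. The arithmetic–geometric mean inequality gives $0<\gamma\le1$, with $\gamma=1$ when $q=0$. Pairing the factors $j$ and $q+1-j$ gives $\gamma=1-O(1/d)$ when $q<d$ and $\theta$ lies in a band.

Define a Hermitian block matrix $M_f$ and a real quadratic form $Q_f$ on $(\mathbb C^K)^L$ by
$$(M_f)_{m,m'}=\gamma_{m,m'}\,f_{m-m'}\big(\theta(\tfrac{m+m'}2)\big),\qquad Q_f(b')=\langle b',M_fb'\rangle.$$

**Lemma 3.1.1.** *Suppose $Q_f(b')=0$ for all $f\in\mathcal F$, and the vectors $\psi_m=G(m)b_m'$ are not all zero. Then the $K$ vectors $|\psi^i\rangle=\sum_m(\psi_m)_i|m\rangle$ span a code of dimension $K$ and distance $d$.*

*Proof.* Let $E=J_+^qp(J_z)$ be as in (1.1), and let $Y\in\mathfrak{sl}_K$. Take for $p_q$ the scalar polynomial $p(x-\frac q2-\frac N2)$ times $Y$, and then times $iY$. For $q=0$, use real $p$ and Hermitian $Y$, which span. The hypothesis gives
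$$\sum_{i,j}Y_{ij}\langle\psi^i|E|\psi^j\rangle=0.$$
So the matrix $(\langle\psi^i|E|\psi^j\rangle)$ is scalar. Taking $E=1$ shows that the vectors are orthogonal with a common non-zero norm. ∎

## 3.2. Two Estimates for Test Functions

**Lemma 3.2.1.** *Let $\|f\|\le1$, $\theta\in\mathbb C$ and $w\ge0$. Then*
$$\|f_q(\theta)\|\le e^{D\rho-|q|w},\qquad\text{where }\rho\ge0\text{ and }\sinh^2\rho=\sinh^2(\mathrm{Im}\,\theta)+|\sin\theta|^2\sinh^2w.$$
*In particular $\|f_q(\theta)\|\le e^{D|\mathrm{Im}\,\theta|}$. Also, $\|f_q(\theta)\|\le e^{-cd}$ if $\theta$ lies in a band and $|q|\ge H$.*

*Proof.* A matrix coefficient of $f_q$ between unit vectors has the form $\sin^{|q|}\theta\;p(\cos\theta)$. The polynomial $\Phi(X)=(X_1+iX_2)^{|q|}p(X_3)$ has degree at most $D$ and is bounded by $1$ on the unit sphere. The point
$$X=(\sin\theta\cosh w,\ -i\sin\theta\sinh w,\ \cos\theta)$$
satisfies $X\cdot X=1$ and $|X|^2=\cosh2\rho$. Hence $X=\mathbf a\cosh\rho+i\,\mathbf b\sinh\rho$ for real orthonormal vectors $\mathbf a,\mathbf b$.

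On the great circle through $\mathbf a$ and $\mathbf b$, the function $\Phi$ is a trigonometric polynomial of degree at most $D$. The maximum principle gives $|\Phi(X)|\le e^{D\rho}$. Since $\Phi(X)=e^{|q|w}\sin^{|q|}\theta\;p(\cos\theta)$, the bound follows.

The first special case is $w=0$. In the second, $\rho\le\sin\theta\sinh w$. By (3.1) the exponent is then at most $H\big((1-\varepsilon)\sinh w-w\big)$, and we take $w$ small and fixed. ∎

**Lemma 3.2.2.** *Let $\|f\|\le1$. Then $\|f_q(\theta)\|\le e^{-cd}$ on the complex discs of radius $\beta/10$ about the seams, and on those of radius $\varepsilon/10$ about $0$ and $\pi$.*

*Proof.* The factors $G(x\pm q/2)$ give $f_q$ at least $2\lfloor\beta d\rfloor\ge\beta D$ zeros within $o(1)$ of each seam. On the disc of radius $\beta$ about the seam, $\|f_q\|\le e^{\beta D}$. On the disc of radius $\beta/10$, the Blaschke factor of each of these zeros has modulus at most $\frac1{10}+o(1)<e^{-2}$. Dividing out these factors and applying the maximum principle gives $\|f_q\|\le e^{-\beta D}$ on the smaller disc.

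There are at least $4\lfloor\varepsilon d\rfloor\ge\varepsilon D$ zeros within $O(d^{-1/2})$ of each of $0$ and $\pi$. So the same argument applies there with $\varepsilon$ in place of $\beta$. ∎

## 3.3. From a Comb to an Exact Code

We first use balance to show that $b$ almost satisfies the detection conditions.

**Lemma 3.3.1.** *For all $f\in\mathcal F$, we have $|Q_f(b)|\le e^{-cd}\|f\|$.*

*Proof.* Let $\|f\|=1$. Two distinct teeth in the same band are at least $H$ apart, so their term in $Q_f(b)$ is exponentially small by Lemma 3.2.1. If two teeth lie in different bands and are less than $d$ apart, their midpoint has angle within $O(1/d)$ of a seam. Their term is then exponentially small by Lemma 3.2.2. There are polynomially many such terms.

It remains to sum the diagonal terms in one band. Let $W_k$ be the traceless part of $v_kv_k^*$, and let $F(z)=f_0(\theta(Hz))$, which is a polynomial in $z$. The required sum is $\sum_k\mathrm{tr}\big(F(x_k)W_k\big)$ over the teeth of the band. The function
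$$R(z)=\frac\pi P\sum_{k=1}^nW_k\cot\frac{\pi(z-x_k)}P$$
has residue $W_k$ at every $x_k$. Expand the cotangents in Fourier series in each half-plane. Condition (2.1) removes all frequencies of modulus at most $\Omega$. Hence $\|R(z)\|\le Ce^{-\Omega|\mathrm{Im}\,z|}$ at distance at least $\frac12$ from all the $x_k$.

Integrate $\mathrm{tr}(FR)$ around a rectangle enclosing exactly the teeth of the band. Let its vertical sides bisect gaps of the periodic comb, and let its horizontal sides be $\mathrm{Im}\,z=\pm\eta d$, with $\eta>0$ small and fixed.

On the vertical sides, $\theta(Hz)$ is within $O(\eta)+o(1)$ of a seam, so Lemma 3.2.2 applies. On the horizontal sides, (3.1) gives
$$D\,|\mathrm{Im}\,\theta(Hz)|\le(1+O(\eta)+o(1))(1-\varepsilon)\,\Omega\eta d.$$
By Lemma 3.2.1 the integrand there is at most $Ce^{-\varepsilon\Omega\eta d/2}$. The contour has length $O(d)$, so the integral is exponentially small. ∎

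Next we use rigidity to bound the linearized equations from below.

**Lemma 3.3.2.** *There is $c_0>0$ such that $\max_m|(M_fb)_m|\ge c_0\|f\|$ for all large $d$ and all $f\in\mathcal F$.*

*Proof.* Suppose not. Along a sequence $d\to\infty$ there are then families with $\|f\|=1$ and $\max_m|(M_fb)_m|\to0$. We pass to subsequences freely.

Choose $q_*,\theta_*$ with $\|f_{q_*}(\theta_*)\|=1$. By Lemma 3.2.2, we may assume that $\theta_*$ lies in one fixed band, at distance at least $\beta/10$ from its ends. Choose $m_0\in HP\mathbb Z$ within $HP$ of $x(\theta_*)$, and put
$$F_q(z)=f_q\big(\theta(m_0+Hz)\big).$$

Suppose $|q|/H\to s$. Apply Lemma 3.2.1 with $w/H$ in place of $w$, and use (3.1). For every fixed $w\ge0$, and uniformly for $z$ in compact sets,
$$\|F_q(z)\|\le\exp\Big((1-\varepsilon)\sqrt{\Omega^2(\mathrm{Im}\,z)^2+w^2}-sw+o(1)\Big).$$
By Montel's theorem, a subsequence converges to an entire function. If $s>1-\varepsilon$, letting $w\to\infty$ shows that the limit is zero. Otherwise, the choice $w=\Omega|\mathrm{Im}\,z|\,s/y(s)$ bounds the limit by $e^{\Omega y(s)|\mathrm{Im}\,z|}$. In both cases the limit lies in $\mathcal B_s$.

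We may assume that $q_*/H\to\sigma$. Consider the integers $q_j=q_*+jH/h$. We may assume that each $q_j$ has constant sign along the sequence, and that each $F_{q_j}$ converges. Call the limit $U_{\sigma+j/h}$ if $q_j\ge0$, and $Z_{-\sigma-j/h}$ if $q_j\le0$. If this leaves one of the unknowns $U_0,Z_0$ undefined, set it equal to zero. The limit of $F_{q_*}$ has norm $1$ at some real point, so this family is non-zero.

We claim that it solves (2.2). Fix $k$ and $s=\sigma+j/h\in[0,a_k]$, and put $q=q_j$. Suppose first that $0\le q\le Ha_k$, and look at the coordinate $m=m_0+Hx_k+q$ of $M_fb$. Only boundedly many teeth are within $d$ of $m$. All except the two ends of the gap are at least $H$ away, so their contributions tend to zero by Lemma 3.2.1. Divide by the phase of the left tooth and use $\gamma\to1$. The limit is the first equation of (2.2).

In the same way, the adjoint of the coordinate $m=m_0+Hx_{k+1}-q$ gives the second equation.

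If $q\notin[0,Ha_k]$, then $s=0$ or $r=0$. One function in (2.2) is then the one we set to zero, and the other lies in $\mathcal B_{a_k}=\{0\}$. So these equations hold too.

We have found a non-zero solution of (2.2), contradicting rigidity. ∎

*Proof of Theorem 2.1.3.* Write $\|\Delta\|_1=\sum_m|\Delta_m|$. By Lemma 3.3.2 and the Hahn–Banach theorem, every real linear functional $\phi$ on $\mathcal F$ can be written as
$$\phi(f)=2\,\mathrm{Re}\langle\Delta,M_fb\rangle\qquad\text{with}\qquad\|\Delta\|_1\le\frac{\|\phi\|}{2c_0}.$$
Also $|\langle\Delta,M_f\Delta'\rangle|\le\|f\|\,\|\Delta\|_1\|\Delta'\|_1$, because every block of $M_f$ has norm at most $\|f\|$.

Start with $z_0=0$. Given $z_j$, let $\phi_j(f)=Q_f(b+z_j)$. Represent $-\phi_j$ by a vector $\Delta_j$ as above, and put $z_{j+1}=z_j+\Delta_j$. Expanding the quadratic form gives $\phi_{j+1}(f)=Q_f(z_{j+1})-Q_f(z_j)$. Therefore
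$$\|\phi_{j+1}\|\le\frac{\|\phi_j\|}{2c_0}\big(\|z_j\|_1+\|z_{j+1}\|_1\big).$$

By Lemma 3.3.1, $\|\phi_0\|\le e^{-cd}\le c_0^2/2$ for large $d$. Induction then gives $\|\phi_j\|\le2^{-j}\|\phi_0\|$ and $\|z_j\|_1\le\|\phi_0\|/c_0$. Hence $z_j$ converges to a vector $z$ with $Q_f(b+z)=0$ for all $f\in\mathcal F$.

Since $\|z\|_1\le e^{-cd}/c_0$, the vector $b+z$ is non-zero at the teeth, where $G\ne0$. Lemma 3.1.1 produces the code. This proves Theorem 2.1.3, and with it Theorem 2.1.1. ∎

## 3.4. Conclusions and Discussion

Let $N(K,d)$ be the least $N$ for which $V_N$ contains a code of dimension $K$ and distance $d$. Theorem 2.1.1 and the lower bound of [Bar26] give
$$\frac K4\le\liminf_{d\to\infty}\frac{N(K,d)}{d^2}\le\limsup_{d\to\infty}\frac{N(K,d)}{d^2}\le\kappa_K.$$
For one logical qubit, the ratio of the upper to the lower bound falls from $2$ to less than $1.53$. For large $K$ it falls from about $4$ to about $2$. The codes satisfy the detection conditions exactly. Unlike those of [Bum12], they are not given by a formula, and the compactness argument does not say how large $d$ must be.

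A code has about $2KN$ real parameters and must satisfy about $(K^2-1)d^2$ real equations. So a construction in which the linearized equations are surjective, as they are here, cannot go below $(K^2-1)/(2K)$ in its leading constant. Our constants are within $2\%$ of this value for $K=2$, and within a factor $1+O(K^{-2})$ of it in general. This count is not a lower bound for all codes.

We have not proved the conjectured constant $\frac34$. The excess $\kappa_2-\frac34$ comes from requiring every gap to have length at least $1$, which leaves part of some gaps unused in the sampling count. Removing it seems to require a model in which teeth may lie closer together.
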